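# The maximal number of linear spaces on a smooth hypersurface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of $m$-planes on a smooth hypersurface of degree $d$ in $\mathbb P^{2m+1}$. For $d\ge\max(6,m+1)$ we prove that it is at most $\prod_{i=0}^m((d-1)^{2i+1}+1)$ in every characteristic, with equality exactly for extremal (Hermitian) hypersurfaces. All other smooth hypersurfaces fall short by a power of $d$. In characteristic $0$ or $p>d$ we prove that the maximum has order $d^{m+1}$ for every $m$. The last result follows from a Bézout inequality for subvarieties invariant under vector fields.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and let $m\ge1$. A smooth hypersurface $X\subset\mathbb P^{2m+1}$ of degree $d\ge3$ contains a finite number $\ell(X)$ of $m$-planes. How large can $\ell(X)$ be? For surfaces this question goes back to Salmon and Clebsch. Starr [St] raised it in all dimensions.

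There are two basic examples. If $p\nmid d$, the Fermat hypersurface contains at least $(2m+1)!!\,d^{m+1}$ $m$-planes [St]. Following [BPRS], call $X$ *extremal* if $q=d-1$ is a power of $p$ and $X$ has an equation $\sum x_iL_i^q=0$ with the $L_i$ linear. A smooth extremal hypersurface is projectively equivalent to the Fermat hypersurface of degree $q+1$ [Be]. It contains exactly
$$M_m(q)=\prod_{i=0}^m\left(q^{2i+1}+1\right)$$
$m$-planes (see [Che], and [BPRS] for $m=1$). This number has order $d^{(m+1)^2}$.

### Previous results

*Arbitrary characteristic.* Kollár [Ko] bounded the number of lines on a smooth surface by $d^4$, and Bézout's theorem likewise gives $\ell(X)\le d^{(m+1)^2}$. Page, Ryan and Smith [PRS] proved that for $m=1$ and $d\ge4$ one has $\ell(X)\le M_1(d-1)$, with equality exactly for extremal surfaces. The non-extremal families known to them have $O(d^2)$ lines, and they asked whether cubic growth occurs.

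*Characteristic zero.* For $m=1$, Bauer and Rams [BR] improved the bounds of Clebsch and Segre to $11d^2-30d+18$. For $m=2$, the maximum for cubics is $405$ [DIO]. Patel, Riedl, Smith and Tseng [PRST] proved $\ell(X)=O(d^4)$ for $m=2$. Beheshti and Mukhopadhyay [BM] recently reached the correct order in that case, with the bound $225d^3-1370d^2+1800d$ for $d\ge6$. To my knowledge the order of growth was unknown for every $m\ge3$.

### New results

**Theorem A (the maximum).** *Let $m\ge2$ and $d\ge\max(6,m+1)$. In any characteristic, a smooth hypersurface $X\subset\mathbb P^{2m+1}$ of degree $d$ satisfies*
$$\ell(X)\le\prod_{i=0}^m\left((d-1)^{2i+1}+1\right),$$
*with equality if and only if $X$ is extremal.*

Together with [PRS], this covers every smooth even-dimensional hypersurface that is not Fano.

**Theorem B (the gap).** *Let $X\subset\mathbb P^{2m+1}$ be smooth of degree $d\ge4$ and not extremal.*

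1. *If $m\ge2$, then $\ell(X)<(2m+3)\,d^{m^2+m+1}$.*
2. *If $m=1$, then $\ell(X)<8d^3$.*

*Conversely, for every $m\ge1$ and every power $q>1$ of $p$, some smooth non-extremal $X$ of degree $q+1$ has $\ell(X)>q^{m^2+2}$.*

This answers the question of [PRS]. Cubic growth occurs, and it is the largest growth possible for non-extremal surfaces.

**Theorem C (characteristic zero).** *Suppose $p=0$ or $p>d$. Let $Y\subset\mathbb P^N$ be the zero set of any collection of forms of degree at most $d$, and let $m<N$. Then the variety of $m$-planes contained in $Y$ has at most $C_N\,d^{N-m}$ irreducible components, where $C_N$ depends only on $N$. In particular, over smooth hypersurfaces $X\subset\mathbb P^{2m+1}$ of degree $d\ge 3$,*
$$(2m+1)!!\;d^{m+1}\le\max_X\ell(X)\le C_{2m+1}\,d^{m+1}.$$

Extremal hypersurfaces show that Theorem C fails for $p=d-1$.

Three things are not settled here. Theorem A leaves out small degrees. The exponents in Theorem B match only for $m=1$. The constant in Theorem C is explicit but large, and it does not improve the constants of [BR] or [BM].

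Sections 2–4 prove Theorems A and B. The idea is that on a non-extremal hypersurface, an $m$-plane is recovered from a general hyperplane in it by *linear* equations. Sections 5–6 prove Theorem C and are independent of Sections 3–4.

## 2. Coordinates and a counting lemma

Put $n=m+1$, $q=d-1$ and $V=k^{2n}$, and let $F$ be an equation of $X$. Here $q$ need not be a prime power. A *plane* will mean an $n$-dimensional linear subspace $\Lambda\subset V$ on which $F$ vanishes.

Write $\gamma(v)=\mathrm dF_v\in V^*$. If $\Lambda$ is a plane, then $\gamma(\Lambda)\subset(V/\Lambda)^*$. In a basis of $V/\Lambda$, the map $\gamma|_\Lambda$ has components $g_1,\dots,g_n$, which are forms of degree $q$ on $\Lambda$. Since $X$ is smooth, they have no common nontrivial zero. So they form a regular sequence, and $\gamma:\Lambda\to(V/\Lambda)^*$ is finite and surjective. We will use repeatedly that a regular sequence of forms of degree $q\ge2$ has no nonzero syzygy with linear coefficients.

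Choose a decomposition $V=\langle\epsilon_1,\dots,\epsilon_n\rangle\oplus K$. A subspace complementary to $K$ has a unique basis
$$v_i=\epsilon_i+a_i,\qquad a_i\in K.$$
In this chart $K^n=\mathbb A^{n^2}$, the planes are the common zeros of the coefficients of $F(\sum t_iv_i)$. These coefficients have degree at most $d$ in the $a_i$.

A tangent vector at a plane $\Lambda$ is a linear map $A:\Lambda\to K\cong V/\Lambda$. The derivative of $F(\sum t_iv_i)$ in the direction $A$ is
$$\langle\gamma(v),Av\rangle,\qquad v=\sum t_iv_i.\tag{1}$$
If (1) vanishes identically, then $A$ is a linear syzygy of the $g_i$, so $A=0$. Hence there are finitely many planes.

We take the decomposition to be general. Then every plane lies in the chart, and *the basis $v_1,\dots,v_n$ of each plane is general*: it satisfies any nonempty open conditions prescribed in advance. We write $\Lambda'=\langle v_1,\dots,v_{n-1}\rangle$.

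**Lemma 1.** *Let $S\subset\mathbb A^a\times\mathbb A^b$ be a finite set that is the common zero set of polynomials of total degree at most $d$. Let $P_1,\dots,P_c$ be polynomials, with $P_i$ of bidegree at most $(\alpha_i,\beta_i)$. Let $\Sigma$ be the sum of the coefficients of the monomials $x^iy^j$ with $i\le a$ and $j\le b$ in $\prod_{i=1}^c(\alpha_ix+\beta_iy)$. Then the $P_i$ vanish with linearly independent differentials at no more than $d^{a+b-c}\,\Sigma$ points of $S$.*

*Proof.* Adjoin $a+b-c$ general linear combinations of the equations of $S$. The points in question become isolated solutions of the resulting system.

Let $M$ be the closure of $\mathbb A^{a+b}$ in $\mathbb P^a\times\mathbb P^b\times\mathbb P^{a+b}$, and let $x,y,h$ be the three hyperplane classes. Our equations extend to sections of globally generated line bundles on $M$, of classes $\alpha_ix+\beta_iy$ and $d\cdot h$. The number of isolated common zeros is at most the product of these classes [Fu, §12.2].

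Finally, $x^iy^jh^{a+b-i-j}$ counts the solutions of a general system of affine linear equations of the corresponding types. It is $1$ if $i\le a$ and $j\le b$, and $0$ otherwise. ∎

From now on, bidegrees refer to the two groups of variables $(a_1,\dots,a_{n-1})$ and $a_n$. Put $\nu=n(n-1)$.

**Corollary 2.** *Let $\mathcal E$ be a set of polynomials of bidegree at most $(d,0)$, and let $\mathcal L$ be a set of polynomials of bidegree at most $(q,1)$. Consider the planes at which*

- *all members of $\mathcal E$ and $\mathcal L$ vanish,*
- *the differentials of $\mathcal E$ have a common kernel of dimension at most $w$ in $\operatorname{Hom}(\Lambda',V/\Lambda)$, and*
- *the differentials of $\mathcal L$ with respect to $a_n$ have rank $n$.*

*There are at most $d^\nu$ such planes if $w=0$, and at most $(1+nq)d^\nu$ if $w=1$.*

*Proof.* Take $\nu-w$ general linear combinations of $\mathcal E$ and $n$ general linear combinations of $\mathcal L$. Their differentials are independent at each such plane. Lemma 1 gives the bound $d^\nu\sum_{i\le w}\binom niq^i$. ∎

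## 3. The upper bounds in Theorem B

Assume that $X$ is not extremal and that $q\ge3$. Let $r\ge1$ be the largest power of $p$ such that all partial derivatives of $F$ are $r$-th powers, with $r=1$ if $p=0$. Write
$$\partial F/\partial x_i=G_i^{\,r},\qquad e=q/r.$$
The $G_i$ are forms of degree $e$, and $\mathrm dG_i\ne0$ for some $i$ by the choice of $r$. If $e=1$, Euler's formula gives $F=\sum x_iG_i^q$, so $X$ is extremal. Hence $e\ge2$.

On a plane $\Lambda$ we have $g_i=u_i^r$, where $u_1,\dots,u_n$ is a basis of the span of the forms $G_j|_\Lambda$. The $u_i$ are pairwise coprime and define a finite morphism $u:\mathbb P(\Lambda)\to\mathbb P^{n-1}$. We call $\Lambda$

- *flat* if $g_1,\dots,g_n$ become linearly dependent on every hyperplane of $\Lambda$;
- *inseparable* if $\mathrm d(G_j|_\Lambda)=0$ for all $j$.

For $n=2$ every plane is flat.

If the differential of the morphism $u$ vanishes identically, then $\Lambda$ is inseparable. Indeed, in that case $u_j\,\mathrm du_i=u_i\,\mathrm du_j$. So $u_i$ divides its own partial derivatives, and these must vanish.

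### 3.1. Planes that are not flat

**Proposition 3.** *At most $(1+nq)d^\nu$ planes are not flat.*

*Proof.* Put $v=\sum_{i<n}t_iv_i$. Let $\mathcal E$ consist of the coefficients of $F(v)$, and let $\mathcal L$ consist of the coefficients of $\langle\gamma(v),v_n\rangle$.

Suppose $\Lambda$ is not flat. Then $g_1,\dots,g_n$ are linearly independent on the general hyperplane $\Lambda'$. So $\gamma(\Lambda')$ spans $(V/\Lambda)^*$, which is the rank condition on $\mathcal L$. By (1) and Corollary 2, it remains to show that the linear syzygies of the $g_i|_{\Lambda'}$ form a space of dimension at most $1$.

After a general change of basis, $g_1,\dots,g_{n-1}$ is a regular sequence on $\Lambda'$. The ring
$$B=k[\Lambda']/(g_1,\dots,g_{n-1})$$
is Artinian Gorenstein, with socle in degree $\sigma=(n-1)(q-1)$, and $g_n\ne0$ in $B$. Taking the coefficient of $g_n$ embeds the space of linear syzygies into
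$$U=\{\lambda\in B_1:\lambda g_n=0\}.$$

Let $w=\dim U$. The ring $B/UB$ is an Artinian quotient of a polynomial ring in $n-1-w$ variables by forms of degree $q$. Its ideal contains a regular sequence of $n-1-w$ such forms, so it vanishes in degrees above $(n-1-w)(q-1)$.

By Gorenstein duality there is $f\in B_{\sigma-q}$ with $fg_n\ne0$. This $f$ is not in $UB$. Hence $\sigma-q\le(n-1-w)(q-1)$, that is, $w(q-1)\le q$. Since $q\ge3$, we get $w\le1$. ∎

### 3.2. Flat planes

**Lemma 4.** *If $n\ge3$, every flat plane is inseparable.*

*Proof.* Flatness says that $u$ maps hyperplanes onto hyperplanes. By descending induction, $u$ maps every linear subspace $L\subset\mathbb P(\Lambda)$ onto a linear subspace. Indeed, if $L$ has codimension at least $2$, it lies in infinitely many subspaces of dimension $\dim L+1$. Since $u$ is finite, two of them have different images, and $u(L)$ is the intersection of these images.

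Suppose that the differential of $u$ is nonzero at a point $x$. Then infinitely many lines $L$ through $x$ map onto lines with degree $e\ge2$ and without ramification at $x$. Each of them contains a second point of the finite set $u^{-1}(u(x))$. This is impossible. ∎

**Proposition 5.** *For every $n\ge2$, at most $(n+1)q\,d^\nu$ planes are both flat and inseparable.*

*Proof.* We first construct forms $h_0,\dots,h_s$ with $\mathrm dh_j\ne0$. Let $h_0$ be one of the $G_i$ with $\mathrm dG_i\neq0$. If $\deg h_j>1$, take a nonzero partial derivative of $h_j$ and, when $p>0$, extract $p$-th roots as long as possible. Call the result $h_{j+1}$. The degrees decrease strictly, so the process ends with a linear form $h_s$, where $s\le q-1$.

Let $\Lambda$ be flat and inseparable. Its *index* is the least $j$ such that the map
$$\omega:V\to V^*,\qquad\omega(v)=(\mathrm dh_j)_v,$$
is not identically zero on $\Lambda$. If $j\ge1$, all partial derivatives of $h_{j-1}$ vanish on $\Lambda$, so $h_j|_\Lambda=0$. If $j=0$, then $\mathrm d(h_0|_\Lambda)=0$ by inseparability. In both cases $\omega(\Lambda)\subset(V/\Lambda)^*$.

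The vectors $\omega(v)$ and $\gamma(v)$ are independent for general $v\in\Lambda$. Otherwise $\omega=\mu\gamma$ on $\Lambda$ for a nonzero rational function $\mu$. Since the $g_i$ are coprime, $\mu$ would be a polynomial, although $\deg\omega<\deg\gamma$. As $\gamma|_\Lambda$ is surjective and our basis is general, it follows that
$$\omega(v_1),\gamma(v_1),\dots,\gamma(v_{n-1})\ \text{ is a basis of }(V/\Lambda)^*.\tag{2}$$

Now fix $j$, and count the planes of index $j$. Let $\mathcal L$ consist of $\langle\omega(v_1),v_n\rangle$ and the $\langle\gamma(v_i),v_n\rangle$ for $i<n$. Its rank condition holds by (2). Let $\mathcal E$ consist of

- (a) the coefficients of $F(\sum_{i<n}t_iv_i)$,
- (b) the polynomials $\langle\omega(v_1),v_i\rangle$ for $2\le i<n$,
- (c) the polynomial $h_j(v_1)$, if $j\ge1$.

Suppose $A:\Lambda'\to V/\Lambda$ is killed by the differentials of $\mathcal E$. By flatness we can choose a basis $b_1,\dots,b_n$ of $V/\Lambda$ in which $g_n|_{\Lambda'}=0$. Then $g_1,\dots,g_{n-1}$ is a regular sequence on $\Lambda'$. So (a) forces $Av=\lambda(v)b_n$ for a linear form $\lambda$ on $\Lambda'$. By (2), $\langle\omega(v_1),b_n\rangle\ne0$.

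If $\lambda(v_1)=0$, differentiating (b) gives $\lambda(v_i)\langle\omega(v_1),b_n\rangle=0$ for $2\le i<n$, so $A=0$. Thus the common kernel has dimension at most $1$. If $j\ge1$, differentiating (c) gives $\lambda(v_1)=0$, so the kernel is zero.

By Corollary 2, at most $(1+nq)d^\nu$ planes have index $0$, and at most $d^\nu$ have any given positive index. The total is at most $(1+nq+q-1)d^\nu$. ∎

For $n\ge3$, Proposition 3, Lemma 4 and Proposition 5 give
$$\ell(X)\le\big((2n+1)q+1\big)d^{n(n-1)}<(2n+1)\,d^{n^2-n+1}.\tag{3}$$
This is part 1 of Theorem B.

### 3.3. Surfaces

Let $n=2$. By Proposition 5, at most $3qd^2$ lines are inseparable. We show that the number $\ell'$ of remaining lines is at most $5qd^2$. This proves part 2 of Theorem B.

On a remaining line, $u$ is unramified at the general point $v_1$. Along $v_1+\tau v_2$ we may therefore assume $u_1=1+O(\tau)$ and $u_2=\tau+O(\tau^2)$. Write $F(v_1+\tau v_2)=\sum f_j\tau^j$, so that $f_j$ has bidegree at most $(d-j,j)$. The derivatives (1) span the space with basis
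$$u_1^r,\quad\tau u_1^r,\quad u_2^r,\quad\tau u_2^r.$$
These vanish at $\tau=0$ to orders $0,1,r,r+1$.

If $r=1$, then $f_0,f_1,f_2$ have independent differentials. Lemma 1 gives $\ell'\le d^2(3d-2)\le5qd^2$.

If $r\ge2$, then $f_0,f_1,f_r,f_{r+1}$ have independent differentials. Lemma 1 gives
$$\ell'\le d\big(qr(r+1)+(d-r)(r+1)+r(d-r-1)\big)\le(r^2+3r+1)d^2\le\tfrac{11}4r^2d^2.\tag{4}$$

In this case we need a second bound. Since $p\nmid d$, the $G_i$ have no common zero and define a finite morphism $G:\mathbb P^3\to\mathbb P^3$. Let $Z\subset\mathbb A^4$ be the set of lines in our chart that $G$ maps onto lines. It is defined by the $3\times3$ minors of the coefficient matrix of the $G_i(v_1+\tau v_2)$. These minors have degree at most $3e$.

Our $\ell'$ lines lie in the open subset $Z^\circ\subset Z$ where the restriction of $G$ to the line is unramified at $v_1$. Since $e\ge2$, a line in $Z^\circ$ contains a second point of the finite set $G^{-1}(G(v_1))$. So the projection $(a_1,a_2)\mapsto a_1$ has finite fibres on $Z^\circ$, and $\dim Z^\circ\le2$.

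Our lines are therefore isolated zeros of two general combinations of the minors together with two general combinations of the $f_j$. Bézout's theorem gives
$$\ell'\le9e^2d^2.\tag{5}$$
Since $re=q$, the geometric mean of (4) and (5) gives $\ell'\le\frac32\sqrt{11}\,qd^2<5qd^2$. ∎

## 4. Theorem A and the examples

*Proof of Theorem A.* An extremal $X$ has exactly $M_m(q)$ planes, and $M_m(q)>d\,q^{n^2-1}$. By (3), a non-extremal $X$ has strictly fewer provided that
$$(2n+1)^{1/(n-1)}\left(1+\frac1{d-1}\right)^{n+1}\le d.\tag{6}$$
For fixed $n$, the left side decreases as $d$ increases. At $d=6$ and $n=3,4,5,6$ it is less than $5.49$, $5.18$, $5.44$ and $5.99$ respectively. For $n\ge7$ and $d\ge n$ it is less than $15^{1/6}\cdot2.72\cdot(7/6)^2<6$. So (6) holds whenever $d\ge\max(6,n)$. ∎

For large $m$, inequality (6) already holds for $d\ge(1+o(1))\,m/\log m$.

*The examples in Theorem B.* Let $q>1$ be a power of $p$. Put $R=x^q$ and $S=y^q+x^{q-1}y$, and let $X$ be defined by
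$$F=xz^q+yw^q+zR+wS+\sum_{i=1}^{2m-2}u_i^{q+1}.$$
At a singular point, the partial derivatives in $z$, $w$ and the $u_i$ give $x=y=u_i=0$. The remaining two then give $z=w=0$. So $X$ is smooth. It is not extremal, because $\partial F/\partial w=S$ is not a $q$-th power.

The binary form $xS^q-yR^q$ has coprime partial derivatives, so it has $q^2+1$ distinct roots $(\alpha:\beta)$. Fix one, and put $\lambda=R(\alpha,\beta)z+S(\alpha,\beta)w$. Then $\alpha z^q+\beta w^q=c\lambda^q$ with $c\ne0$. On the hyperplane $(x,y)=(\alpha t,\beta t)$ we get
$$F=ct\lambda^q+t^q\lambda+\sum u_i^{q+1}.$$
This defines a cone over a smooth extremal hypersurface in $\mathbb P^{2m-1}$. It therefore contains $M_{m-1}(q)$ $m$-planes. Of these, $M_{m-2}(q)$ lie in $t=0$, where $M_{-1}=1$. The others lie in no second hyperplane of the pencil. Hence
$$\ell(X)\ge(q^2+1)\,q^{2m-1}M_{m-2}(q)>q^{m^2+2}.\qquad∎$$

## 5. A Bézout inequality for invariant subvarieties

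In this section the characteristic is arbitrary, and notation is reset. Let $R=k[z_1,\dots,z_s]$. A *subvariety* of $\mathbb A^s$ is an irreducible closed subset, and its degree is the degree of its projective closure. Given a set $\mathcal D$ of $k$-derivations of $R$, call a subvariety $W$ *invariant* if $\partial I(W)\subset I(W)$ for all $\partial\in\mathcal D$.

**Theorem D.** *Let $d\ge1$. Suppose the derivations in $\mathcal D$ have coefficients of degree at most $d$, and let $Y\subset\mathbb A^s$ be the zero set of polynomials of degree at most $d$. Then $Y$ has finitely many maximal invariant subvarieties $W_i$, and*
$$\sum_i\deg W_i\cdot d^{\dim W_i}\le c_s\,d^s,$$
*where $c_s$ depends only on $s$.*

The comparison of Hilbert functions in Lemma 7 below follows ideas from Nesterenko's multiplicity estimates (see [Bi]) and from Walsh's work on partial degrees [Wa]. A related result, which we do not use, is the Cayley–Monge–Salmon ruledness criterion for flats of Tidor, Yu and Zakharov [TYZ, §5].

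For an ideal $I$, let $I_{\le T}$ be the space of its elements of degree at most $T$, and let $H_I(T)=\dim R_{\le T}/I_{\le T}$. We use Chardin's bound [Cha]: for a subvariety $W$ of dimension $r$ and every $T\geq 1$,
$$H_{I(W)}(T)\le\deg W\binom{T+r}r.\tag{7}$$
We also need a lower bound of the type proved by Chardin and Philippon [CP]. We include a proof, which uses the classical duality given by the Bézoutian.

**Lemma 6.** *Let $W$ be a subvariety of dimension $r$ with prime ideal $\mathfrak p$. Let $\mathfrak q$ be $\mathfrak p$-primary, and let $\mu$ be the length of $R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}$. If $W$ is an irreducible component of $V(\mathfrak q_{\le D})$, then for $T\ge sD$,*
$$H_{\mathfrak q}(T)\ge\mu\deg W\binom{T-sD+r}r.$$

*Proof.* Put $c=s-r$; the case $c=0$ is trivial. General elements $P_1,\dots,P_c\in\mathfrak q_{\le D}$ have $\mathfrak p$ as a minimal prime. After a general linear change of coordinates, $k(W)$ has degree $\deg W$ over $K=k(z_{c+1},\dots,z_s)$. Then $\mathcal A=R_{\mathfrak p}/(P_1,\dots,P_c)$ is a finite-dimensional $K$-algebra.

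We claim that $\mathcal A$ is spanned over $K$ by the monomials of degree at most $cD$ in $z=(z_1,\dots,z_c)$. To check this, extend scalars to $\overline K$. Then $\mathcal A$ becomes a product of local complete intersections $\mathcal A_\xi$, supported at isolated zeros $\xi$ of the $P_i$. Write
$$P_i(z)-P_i(z')=\sum_jP_{ij}(z,z')(z_j-z_j'),\qquad\deg P_{ij}\le D,$$
and let $\Delta=\det(P_{ij})\in\mathcal A\otimes\mathcal A$. By Cramer's rule, $(z_j-z_j')\Delta=0$ for all $j$. So the map
$$\theta:\mathcal A^\vee\to\mathcal A,\qquad\theta(\lambda)=(1\otimes\lambda)\Delta,$$
is $\mathcal A$-linear.

The simple submodules of $\mathcal A^\vee$ are spanned by the evaluations at the points $\xi$. The image of such an evaluation is $\det P_{ij}(z,\xi)$. This is nonzero, because it generates the socle of $\mathcal A_\xi$ by the determinant formula for the socle of a complete intersection [BH, §2.3]. So $\theta$ is injective, and hence bijective. Every element of its image is represented by a polynomial of degree at most $cD$. This proves the claim.

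The quotient $R_{\mathfrak p}/\mathfrak qR_{\mathfrak p}$ of $\mathcal A$ therefore has a $K$-basis of $\mu\deg W$ monomials of degree at most $sD$. Multiply these by all monomials of degree at most $T-sD$ in $z_{c+1},\dots,z_s$. The products are linearly independent over $k$ modulo $\mathfrak q$. ∎

Put $\kappa=4s^2$ and $B=\kappa^{s+2}$.

**Lemma 7.** *Let $W$ be a subvariety of dimension $r$ with prime ideal $\mathfrak p$, and let $D\ge1$ be an integer. At least one of the following holds.*

1. *Some subvariety $W'\supsetneq W$ satisfies $\deg W'\cdot D^{\dim W'}<\deg W\cdot D^r$.*
2. *The space $\mathfrak p_{\le BD}$ generates $\mathfrak pR_{\mathfrak p}$.*

*Proof.* For $0\le j\le s+1$ put $T_j=\kappa^{j+1}D$. Let $\rho_j$ be the largest dimension of a component of $V(\mathfrak p_{\le T_j})$ containing $W$. The $\rho_j$ are non-increasing and lie between $0$ and $s$. So $\rho_j=\rho_{j+1}$ for some $j$. Call this value $\rho$, and put $T=T_{j+1}$.

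Let $W'\supset W$ be a component of $V(\mathfrak p_{\le T})$ of dimension $\rho$. It is also a component of $V(\mathfrak p_{\le T_j})$. Let $\mathfrak q$ be the primary component along $W'$ of the ideal generated by $\mathfrak p_{\le T}$, and let $\mu$ be its length.

Since $\mathfrak p_{\le T}\subset\mathfrak q$, we have $H_{\mathfrak q}(T)\le H_{\mathfrak p}(T)$, and $W'$ is a component of $V(\mathfrak q_{\le T_j})$. Lemma 6 and (7) give
$$\mu\deg W'\binom{T-sT/\kappa+\rho}{\rho}\le\deg W\binom{T+r}r.$$
On the other hand,
$$\binom{T-sT/\kappa+\rho}{\rho}\ge\Big(1-\frac1{4s}\Big)^{\rho}\binom{T+\rho}\rho\ge\frac34\Big(\frac Ts\Big)^{\rho-r}\binom{T+r}r.$$
As $T/s\ge2D$, we obtain
$$\tfrac34\,\mu\,\deg W'\,(2D)^{\rho-r}\le\deg W.$$
If $\rho>r$, this gives the first alternative. If $\rho=r$, then $W'=W$ and $\mu=1$, which gives the second. ∎

*Proof of Theorem D.* For $0\le r\le s+1$ put $D_r=(B+2)^{s+1-r}d$. Define the *cost* of a subvariety $W$ of dimension $r$ to be the positive integer
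$$\deg W\cdot D_1D_2\cdots D_r.$$
A *cover* is a finite set of subvarieties of $\mathbb A^s$ such that every invariant subvariety of $Y$ lies in one of them. For example, $\{\mathbb A^s\}$ is a cover. Choose a cover of minimal total cost.

We claim that each member $W$ is an invariant subvariety of $Y$. Let $r=\dim W$ and $\mathfrak p=I(W)$. Minimality has the following consequence.

> (∗) If $\deg Q<D_r$ and $Q$ vanishes on every invariant subvariety of $Y$ contained in $W$, then $Q\in\mathfrak p$.

Indeed, otherwise we could replace $W$ by the components of $W\cap V(Q)$, if there are any. They have dimension $r-1$ and total degree less than $D_r\deg W$, so the cost would drop.

Applying (∗) to the equations of $Y$ gives $W\subset Y$.

Now apply Lemma 7 with $D=D_{r+1}$. The first alternative is impossible: since $D_i\le D_{r+1}$ for $i>r$, replacing $W$ by $W'$ would lower the cost. So $\mathfrak pR_{\mathfrak p}$ is generated by elements $P\in\mathfrak p$ of degree at most $BD_{r+1}$.

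For such a $P$ and any $\partial\in\mathcal D$, the polynomial $\partial P$ vanishes on every invariant subvariety contained in $W$. Its degree is at most $BD_{r+1}+d<D_r$. So $\partial P\in\mathfrak p$ by (∗). By the Leibniz rule, $\partial$ preserves $\mathfrak pR_{\mathfrak p}$, and hence $\mathfrak p$. This proves the claim.

Every maximal invariant subvariety of $Y$ is therefore a member of the cover. The total cost is at most the cost $D_1\cdots D_s$ of $\{\mathbb A^s\}$, and each $D_i$ is at least $d$. The theorem follows with $c_s=(B+2)^{s(s+1)/2}$. ∎

## 6. Proof of Theorem C

Put $c=N-m$, and use affine coordinates $(t,y)\in\mathbb A^m\times\mathbb A^c$ on $\mathbb P^N$. The $m$-planes
$$y=b+At,\qquad b\in k^c,\quad A=(A_{ji})\in k^{c\times m},$$
form a chart of the Grassmannian. Choose the coordinates generally. Then every component of the variety of $m$-planes in $Y$ meets this chart at a point where all $A_{ji}$ are nonzero. Let $\mathcal F$ be the part of that variety lying in the chart.

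We extract $d$-th roots of the slopes. Let
$$\psi:\mathbb A^{c+cm}\to\mathbb A^{c+cm},\qquad\psi(b,a)=(b,A),\quad A_{ji}=a_{ji}^d,$$
and put $Z=\psi^{-1}(\mathcal F)$.

**Step 1: an upper bound for the degree of $Z$.** Put $s=N+cm$. On $\mathbb A^s$, with coordinates $(t,y,a)$, consider the derivations
$$\partial_i=\frac{\partial}{\partial t_i}+\sum_ja_{ji}^d\,\frac{\partial}{\partial y_j}\qquad(1\le i\le m)$$
and the set $\widetilde Y=(Y\cap\mathbb A^N)\times\mathbb A^{cm}$. These satisfy the hypotheses of Theorem D.

In the alternative coordinates $(t,b,a)$, where $b=y-At$, the derivation $\partial_i$ is $\partial/\partial t_i$. So each component $Z_i$ of $Z$ gives an invariant subvariety
$$W_i=\{(t,\,b+At,\,a):t\in\mathbb A^m,\ (b,a)\in Z_i\}\subset\widetilde Y.$$

Conversely, let $W\subset\widetilde Y$ be invariant, and let $f$ be one of the equations of $Y\cap\mathbb A^N$. All the derivatives $\partial^\alpha f$ vanish on $W$. Since $p=0$ or $p>d$, Taylor's formula gives
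$$f(t+\tau,\,y+A\tau)=\sum_{|\alpha|\le d}\frac{\tau^\alpha}{\alpha!}\,\partial^\alpha f(t,y,a)=0\quad\text{for }(t,y,a)\in W.$$
So $W$ lies in some $W_i$. Hence the $W_i$ are exactly the maximal invariant subvarieties of $\widetilde Y$.

We have $\dim W_i=\dim Z_i+m$. Also $\deg Z_i\le\deg W_i$, because $Z_i$ is the linear section $t=0$ of $W_i$. Theorem D gives
$$\sum_i\deg Z_i\cdot d^{\dim Z_i}\le c_s\,d^{\,c+cm}.\tag{8}$$

**Step 2: each component of $\mathcal F$ contributes at least $d^{cm}$ to (8).** Let $\Phi$ be a component of $\mathcal F$, of dimension $\phi$. The map $\psi$ is finite and flat. So every component of $\psi^{-1}(\Phi)$ dominates $\Phi$, has dimension $\phi$, and is a component of $Z$.

Choose $\phi$ of the coordinates $b_j,A_{ji}$ that form a transcendence basis of $k(\Phi)$. Let $\xi\in\Phi$ be a general point, and let $\tilde\xi$ be a preimage of it. Let $L$ be the affine linear space through $\tilde\xi$ on which the corresponding $\phi$ coordinates among the $b_j,a_{ji}$ are constant.

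All slopes of $\xi$ are nonzero and $p\nmid d$, so $L$ contains at least $d^{cm-\phi}$ preimages of $\xi$. Each is an isolated point of $L\cap\psi^{-1}(\Phi)$, because the chosen coordinates define a generically finite map on $\Phi$. By Bézout's inequality, the components of $\psi^{-1}(\Phi)$ have total degree at least $d^{cm-\phi}$. They therefore contribute at least $d^{cm}$ to the left side of (8).

Different components of $\mathcal F$ give different components of $Z$. So $\mathcal F$ has at most $c_s\,d^{c}=c_s\,d^{N-m}$ components. This proves the first assertion of Theorem C.

For a smooth hypersurface of degree $d\ge3$ in $\mathbb P^{2m+1}$, the $m$-planes are finite in number by Section 2, so each is a component. Taking $N=2m+1$ gives the upper bound for $\ell(X)$. The Fermat hypersurface gives the lower bound. ∎
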